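# A short proof of Prokhorov's general elephant theorem for semistable contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prokhorov proved that a semistable threefold Fano–Mori contraction with fibres of dimension at most one has a 1-complement, and an anticanonical divisor with only singularities of type $A$. We give a short proof. On the minimal resolution of a surface section, we join the non-Du Val exceptional chains by the $(-1)$-curves between them. One self-intersection inequality shows that the resulting curve has no fork. The complement is then obtained by adding a general member of a free linear system.

## 1. Introduction

We work over $\mathbb C$, with algebraic varieties or complex spaces. A *contraction* $f\colon X\to Z\ni o$ is a projective morphism of normal spaces with $f_*\mathcal O_X=\mathcal O_Z$. All statements concern a sufficiently small neighbourhood of $f^{-1}(o)$.

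**Theorem 1.** *Let $f\colon X\to Z\ni o$ be a contraction of a terminal threefold, with $-K_X$ $f$-ample and all fibres of dimension at most one. Suppose that $(X,f^*T)$ is dlt for an effective Cartier divisor $T\ni o$. Let $F\in|-K_X|$ be general. Then:*

1. *$K_X+f^*T+F$ is log canonical and linearly trivial. The same holds when $T$ is replaced by a general hyperplane section through $o$.*
2. *$K_X+F$ is canonical and linearly trivial.*
3. *$F$ is normal and has only Du Val singularities of type $A$. The same holds for $\bar F$, where $F\to\bar F\to f(F)$ is the Stein factorization.*

This contains the main theorem of Prokhorov [P04, Theorem 1.5 of the arXiv version]. There it is combined with Kawamata's double covering trick [Ka] to prove the existence of semistable flips. We do not assume that $X$ is $\mathbb Q$-factorial or that the central fibre is irreducible.

### Earlier work

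For an irreducible central fibre, the existence of a Du Val anticanonical divisor is due to Mori [M] and Kollár–Mori [KM92] in the birational case, and to Mori–Prokhorov [MP1] for conic bundles. These results do not need semistability, but they rest on long classifications. Their extension to reducible fibres [MP2, MP3] leaves out germs with a component of type (k2A), which is the essential case here. Shokurov [Sh, Corollary 4.9] has a related result for his inductive notion of semistability.

The only proof of the full theorem that I know is Prokhorov's. Its core is a statement about surfaces, Theorem 2 below, which later work such as [P11] quotes from [P04]. That proof excludes several dual graphs using successive blow-downs, the recursive description of T-chains, and the classification of log terminal forks. It then constructs the complement using a log canonical threshold, an inductive blow-up and an auxiliary minimal model program. Reducible hyperplane sections are treated through a classification of quotients of conic bundles.

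### What is new

* The analysis of graphs is replaced by one inequality, (3) below. Only two vertices need to be checked by hand.
* The complement on the surface is written down on the minimal resolution. No threshold, inductive blow-up or minimal model program is used.
* The reducible case is settled by the degrees of two line bundles on $\mathbb P^1$, with no classification of conic bundles. This also gives (1) for every $T$ with $(X,f^*T)$ dlt.

The lifting of complements in §4 is the standard argument, which [P04] quotes. We include a proof of the version we need.

## 2. Standard facts

A *complement* of a pair $(X,\Delta)$ will mean an integral divisor $B\ge\Delta$ such that $(X,B)$ is lc and $K_X+B\sim0$. For reduced $\Delta$ this is the usual notion of 1-complement.

**(A) Vanishing** ([KM98]; [N] in the analytic case). Let $h\colon Y\to Z$ be projective with $Y$ smooth. Let $M$ be an integral divisor with $M\sim_{\mathbb Q}K_Y+\Gamma+P$, where $\Gamma$ has snc support and coefficients in $[0,1)$, and $P$ is $h$-nef and $h$-big. Then $R^1h_*\mathcal O_Y(M)=0$. In particular, if $X$ is klt and $-K_X$ is $f$-ample, then $R^1f_*\mathcal O_X=0$, and the same holds on any resolution of $X$.

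**(B) Connectedness** [K+, 17.4]. Let $f$ be a contraction, let $\Omega\ge0$, and let $-(K_X+\Omega)$ be $f$-ample. On a log resolution, the union of the divisors of discrepancy $\le-1$ is connected near each fibre over $Z$.

**(C) One-dimensional fibres.** If the fibres of $f$ have dimension at most one, then $R^2f_*=0$ on coherent sheaves. So the vanishing of $R^1f_*$ passes to quotients. If moreover $R^1f_*\mathcal O_X=0$, then every curve $\Gamma$ in a fibre has $H^1(\mathcal O_\Gamma)=0$, and every $f$-nef line bundle is $f$-generated [L, Theorem 12.1]. (Analytically, a line bundle near a fibre is determined by its degrees on the components. A nef one is therefore represented by transversal slices through arbitrary general points of the fibre.)

**(D) Adjunction** ([Ko, 4.16, 4.19]; [K+, 16.6]). Let $(X,S)$ be dlt with $S$ reduced. Its lc centres, or *strata*, are the components of intersections of components of $S$. They are normal, and the pair is snc at their generic points. For a component $W$ of $S$, the pair $(W,\operatorname{Diff}_W(S-W))$ is dlt. If $X$ is a surface, this different has coefficient $1$ where $W$ meets $S-W$. Its other nonzero coefficients are at least $1/2$ and occur only at singular points of $X$.

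**(E) T-singularities** [KSB, Proposition 3.10]. A klt surface singularity with a $\mathbb Q$-Gorenstein smoothing is either Du Val or of type
$$\tfrac1{dn^2}(1,dnc-1),\qquad d\ge1,\quad 0<c<n,\quad \gcd(c,n)=1.$$
We call the latter *T-points*. At such a point $nK$ is Cartier.

**(F) Bertini.** A *general* member of a linear system is given by a general $\mathbb C$-linear combination of generators of its module of sections over $\mathcal O_{Z,o}$. If $(X,\Delta+M)$ is lc for one member $M$ of a system of $\mathbb Q$-Cartier divisors, then it is lc for a general member. Indeed, on a suitable log resolution a general member is the fixed part plus a smooth transversal divisor, and every member contains the fixed part.

## 3. Surfaces

**Theorem 2.** *Let $S\to Z\ni o$ be a contraction of a surface with only Du Val points and T-points. Suppose that $\dim Z\ge1$ and $-K_S$ is relatively ample. Then $(S,0)$ has a complement.*

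Let $\mu\colon Y\to S$ be the minimal resolution, and let $E$ be the reduced sum of the exceptional chains over the T-points.

### Numbers attached to a curve of a chain

Let $E_1,\dots,E_r$ be the chain over a T-point, and put $Q=(-E_i\cdot E_j)$. Then $N:=\det Q=dn^2$. Fix $V=E_i$, and let $p,q$ be the determinants of the two subchains on either side of $V$. An empty subchain has determinant $1$, and a nonempty one has determinant at least $2$. Cramer's rule gives
$$(Q^{-1})_{ii}=\frac{pq}N,\qquad (Q^{-1})_{i1}=\frac qN,\qquad (Q^{-1})_{ir}=\frac pN. \tag{1}$$

By adjunction, $Q$ sends the vector of log discrepancies to $e_1+e_r$, the sum of the first and last basis vectors. So the log discrepancy of $V$ is
$$a=\frac{p+q}N.$$
The point is klt and not Du Val, and $nK$ is Cartier. Hence $a=h/n$ for an integer $0<h<n$, and
$$t:=Na(1-a)=dh(n-h)\ \ge\ d(n-1)\ \ge\ 1. \tag{2}$$

### Bridges

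By (A) and (C), the reduced fibre $\Phi$ of $Y$ over $o$ is an snc tree of smooth rational curves, or a point. This remains true after blowing down a $(-1)$-curve. So a $(-1)$-curve in $\Phi$ meets at most two other components.

Let $L$ be a component of $\Phi$ that is not $\mu$-exceptional. Then $K_Y\cdot L\le\mu^*K_S\cdot L<0$. Call $L$ a *bridge* if $L\cdot E\ge2$. A bridge is not the whole fibre, so it has negative self-intersection and is a $(-1)$-curve. It therefore meets exactly two other components of $\Phi$, both in $E$. Put
$$D=E+\text{(the sum of all bridges)}.$$

**Lemma 3.** *Every component of $D$ meets at most two other components of $D$.*

*Proof.* We need only consider a component $V$ of $E$ that meets $k\ge1$ bridges $L_1,\dots,L_k$. Let $V_j$ be the other curve met by $L_j$. Since $\Phi$ is a tree, $V,V_1,\dots,V_k$ lie in distinct chains. We use the notation above for $V$, and add a subscript $j$ for $V_j$.

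Put $C_j=\mu(L_j)$. We have
$$0>K_S\cdot C_j=-1+(1-a)+(1-a_j),$$
so $1/n_j\le1-a_j<a$. Since $p_jq_j\ge p_j+q_j-1$ and $N_j\ge n_j^2$, it follows that
$$\frac{p_jq_j}{N_j}\ \ge\ a_j-\frac1{n_j^2}\ >\ 1-a-a^2 .$$
A divisor supported in a fibre has nonpositive self-intersection. The $L_j$ are disjoint, so (1) gives
$$0\ \ge\ \Big(\sum_j C_j\Big)^2=-k+k^2\frac{pq}N+\sum_j\frac{p_jq_j}{N_j}\ >\ k\Big(k\frac{pq}N-a-a^2\Big).$$
As $N(a+a^2)=2(p+q)-t$, we obtain
$$\boxed{\,kpq+t<2(p+q).\,} \tag{3}$$

Suppose that $k\ge2$. Rewrite (3) as
$$(k-2)pq+2(p-1)(q-1)+t<2.$$
This forces $k=2$ and $t=1$. By (2), $d=1$ and $n=2$. So the chain consists of the single $(-4)$-curve $V$, which has exactly two neighbours in $D$.

Suppose that $k=1$. We must show that $V$ is an end of its chain. If it is not, then $p,q\ge2$, and (3) reads
$$(p-2)(q-2)+t<4. \tag{4}$$
Thus $d(n-1)\le t\le3$. Up to reversal, the chains with $d(n-1)\le3$ are
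$$\tfrac41=[4],\quad \tfrac83=[3,3],\quad \tfrac92=[5,2],\quad \tfrac{12}5=[3,2,3],\quad \tfrac{16}3=[6,2,2].$$
Only the last two have an interior curve, with $(p,q,t)=(3,3,3)$ and $(6,2,4)$ respectively. In both cases the left side of (4) equals $4$, a contradiction. ∎

*Proof of Theorem 2.* We check that $-(K_Y+D)$ has nonnegative degree on each component $\Gamma$ of $\Phi$.

* If $\Gamma\subset D$, the degree is $2-\Gamma\cdot(D-\Gamma)\ge0$, by Lemma 3.
* If $\Gamma$ lies over a Du Val point, then $K_Y\cdot\Gamma=D\cdot\Gamma=0$.
* Otherwise $-K_Y\cdot\Gamma\ge1$ and $D\cdot\Gamma=E\cdot\Gamma\le1$.

By (C), the system $|-(K_Y+D)|$ is free near $\Phi$. For a general member $H$, the divisor $D+H$ is reduced and snc, and $K_Y+D+H\sim0$. Put $B=\mu_*(D+H)$. Then $K_S+B\sim0$ and $\mu^*(K_S+B)=K_Y+D+H$. So $B$ is a complement. ∎

## 4. Lifting complements

The following is Shokurov's lifting argument; see [P01, Proposition 4.4.1]. We use an auxiliary plt boundary, as in [B]. This allows components of $S$ that are not $\mathbb Q$-Cartier.

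**Lemma 4.** *Let $f\colon X\to Z\ni o$ be a contraction. Let $(X,S)$ be dlt, with $S$ reduced and $-(K_X+S)$ $f$-ample. Let $W$ be a component of $S$ meeting $f^{-1}(o)$.*

(a) *$R^1f_*\mathcal O_X(-W)=0$. In particular, $W\to f(W)$ is a contraction.*

(b) *If $(W,\operatorname{Diff}_W(S-W))$ has a complement, then so does $(X,S)$.*

*Proof.* Choose an effective divisor $H$ containing no stratum, such that $H-(S-W)$ is Cartier. A general section of a sufficiently ample twist of $\mathcal O_X(S-W)$ gives one. For a small rational $\varepsilon>0$ put
$$\Delta=S+\varepsilon\big(H-(S-W)\big).$$
Then $\Delta\ge0$ and $-(K_X+\Delta)$ is $f$-ample. On a log resolution $g\colon Y\to X$ of $(X,S+H)$, write
$$g^*(K_X+S)=K_Y+W'+A,\qquad g^*(K_X+\Delta)=K_Y+W'+A_\varepsilon,$$
where $W'$ is the strict transform of $W$. The coefficients of $A$ are at most $1$. A component with coefficient $1$ lies over a stratum that is contained in $S-W$ and not in $H$. Hence all coefficients of $A_\varepsilon$ are less than $1$.

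(a) Fact (A) applies to
$$-W'-\lfloor A_\varepsilon\rfloor=K_Y+\{A_\varepsilon\}-g^*(K_X+\Delta).$$
The divisor $-\lfloor A_\varepsilon\rfloor$ is effective and exceptional, so the corresponding sheaf has direct image $\mathcal O_X(-W)$. The Leray spectral sequence gives the vanishing. Hence $\mathcal O_Z\to f_*\mathcal O_W$ is surjective.

(b) Put $G=\lfloor A+A_\varepsilon\rfloor$ and $M=-(K_Y+W'+G)$. Then
$$M-W'=K_Y+\{A+A_\varepsilon\}-g^*(K_X+S)-g^*(K_X+\Delta).$$
By (A), sections of $M|_{W'}$ lift to sections of $M$.

Let $B$ be the given complement on $W$, and let $K_{W'}+B'$ be the pull-back of $K_W+B$. The divisor $B'$ is integral and $B'\ge A|_{W'}$. Since the coefficients of $A_\varepsilon|_{W'}$ are less than $1$,
$$G|_{W'}\le\lfloor B'+A_\varepsilon|_{W'}\rfloor\le B'.$$
So $B'-G|_{W'}$ is an effective member of $\big|M|_{W'}\big|$. It is the restriction of some $R\in|M|$. Put $S^+=g_*(W'+G+R)$. Since $g_*G\ge S-W$, we have
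$$S^+\ge S,\qquad K_X+S^+\sim0,\qquad g^*(K_X+S^+)|_{W'}=K_{W'}+B'.$$

It remains to show that $(X,S^+)$ is lc. For rational $0<\lambda<1$ put $\Omega=(1-\lambda)S^++\lambda\Delta$. Then $-(K_X+\Omega)$ is $f$-ample. The pair induced on $W'$ is
$$\big(W',\,(1-\lambda)B'+\lambda A_\varepsilon|_{W'}\big).$$
All its discrepancies are greater than $-1$, because those of $B'$ are at least $-1$ and those of $A_\varepsilon|_{W'}$ are greater than $-1$.

Take a log resolution of $(X,S^++H)$ dominating $Y$. On it, the strict transform of $W$ therefore meets no other divisor of discrepancy $\le-1$ for $(X,\Omega)$. By (B), there is no other such divisor near the fibre over $o$. Letting $\lambda\to0$ shows that $(X,S^+)$ is lc. ∎

## 5. Proof of Theorem 1

Put $S=f^*T$. It is a reduced principal divisor containing $f^{-1}(o)$, and $-(K_X+S)$ is $f$-ample. Terminal threefold singularities are isolated. After shrinking $Z$, we may assume that $X$ is smooth away from $f^{-1}(o)$ and that every stratum of $S$ meets this fibre.

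Steps 1 and 2 show that $(X,S)$ has a complement.

### Step 1. $S$ is irreducible

Then $(X,S)$ is plt, $S$ is klt, and $K_S=(K_X+S)|_S$. The equation of $S$ exhibits $X$ as a $\mathbb Q$-Gorenstein smoothing of each singularity of $S$. By (E) and Lemma 4(a), Theorem 2 applies to $S\to f(S)$. Lemma 4(b) lifts the resulting complement to $X$.

### Step 2. $S$ is reducible

The fibre is connected, so two components $S_1,S_2$ meet. Let $C$ be a component of $S_1\cap S_2$. It is a smooth curve by (D). Since $X$ is smooth in codimension two, $\Theta:=\operatorname{Diff}_{S_1}(S-S_1)$ is the reduced curve $\bigcup_{j\ne1}(S_1\cap S_j)$. Put $\Xi=\operatorname{Diff}_C(\Theta-C)$.

Apply Lemma 4 to $S_1\subset X$ and to $C\subset S_1$. It then suffices to find a complement of $(C,\Xi)$.

If $C$ is not contracted by $f$, it is a curve germ, and $\lceil\Xi\rceil$ is a complement.

If $C$ is contracted, then $\deg(K_C+\Xi)<0$, so $C\simeq\mathbb P^1$ and $\deg\Xi<2$. We claim that $\Xi$ is supported in at most two points. The sum of two distinct points containing this support is then a complement.

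If $C$ meets $\Theta-C$, one coefficient of $\Xi$ equals $1$ and the other nonzero ones are at least $1/2$. The claim follows from $\deg\Xi<2$.

Otherwise $S=S_1+S_2$ and $S_1\cap S_2=C$ near $C$. For $i=1,2$, consider the line bundle
$$\mathcal L_i=\big(\mathcal O_X(-S_i)\otimes\mathcal O_C\big)/\text{torsion}.$$
By Lemma 4(a) and (C), $H^1(C,\mathcal L_i)=0$. So $\deg\mathcal L_i\ge-1$. Multiplication induces a map
$$\mathcal L_1\otimes\mathcal L_2\longrightarrow\mathcal O_X(-S)|_C\simeq\mathcal O_C,$$
which is an isomorphism at a general point of $C$. It therefore vanishes at no more than two points.

At any other point $P\in C$, Nakayama's lemma gives
$$\mathcal O_X(-S_1)\cdot\mathcal O_X(-S_2)=\mathcal O_X(-S).$$
Factors of an invertible ideal are invertible, so $S_2$ is Cartier at $P$. Then the smooth curve $C$ is Cartier on $S_1$ at $P$, and so $S_1$ is smooth at $P$. By (D), $P\notin\operatorname{Supp}\Xi$. This proves the claim.

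### Step 3. Assertions (1) and (2)

Write the complement as $S+F_0$. Since $S\sim0$, we have $F_0\in|-K_X|$. By (F), $(X,S+F)$ is lc for a general $F\in|-K_X|$. Fix such an $F$, and apply (F) to the system of pull-backs of functions in $\mathfrak m_o$. This system contains $S$, so we may replace $T$ by a general hyperplane section through $o$. This proves (1).

By (C), $|-K_X|$ is free away from $f^{-1}(o)$. So both $X$ and $F$ are smooth there, and $(X,F)$ is canonical there. Let $G$ be an exceptional divisor over $X$ whose centre lies in $f^{-1}(o)\subset S$. Since $S$ is Cartier, its discrepancy satisfies
$$a(G,X,F)=a(G,X,S+F)+\operatorname{ord}_GS\ \ge\ -1+1=0.$$
This proves (2).

### Step 4. Assertion (3)

By (2), $(X,F)$ is plt. Hence $F$ is normal and klt, with $K_F=(K_X+F)|_F\sim0$. So $F$ is Du Val. By adjunction, $(F,S|_F)$ is lc.

No component of $F$ maps onto a curve. Indeed, its general fibre would have genus one because $K_F\sim0$, contrary to (C). So $F\to\bar F$ is a birational morphism of normal surfaces. It is crepant, again because $K_F\sim0$. Thus $\bar F$ is Du Val and $(\bar F,\bar T)$ is lc, where $\bar T$ is the pull-back of $T$.

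After shrinking $Z$, all singular points of $F$ and $\bar F$ lie over $o$. Each is therefore a Du Val point on an effective Cartier divisor $\Gamma$, namely $S|_F$ or $\bar T$, for which the pair is lc. On the minimal resolution of this point, write the pull-back of $\Gamma$ as $\Gamma'+\sum m_iE_i$, with $\Gamma'$ the strict transform. We have $m_i\ge1$ because $\Gamma$ is Cartier, and $m_i\le1$ because the pair is lc. Intersecting with $E_i$ gives
$$\sum_{j\ne i}E_j\cdot E_i=2-\Gamma'\cdot E_i\le2.$$
So the Dynkin diagram is a chain, and the point has type $A$. ∎
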